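\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp bounds for $4$- and $6$-cycle-free subgraphs of the hypercube
of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tur\'an problems for subgraphs of the hypercube whose edges are selected
by polynomials of bounded degree over an abelian group of bounded order, with an
arbitrary polynomial for each direction. For every connected forbidden graph we
reduce the problem to a packing problem in the plane. We deduce that the maximum
edge density in this class is asymptotically $1/2$ for the $4$-cycle and $1/3$
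for the $6$-cycle. Moreover, any $6$-cycle-free subgraph of density
$1/3+\varepsilon$ differs from every graph in the class in at least an
$\varepsilon/18-o(1)$ proportion of all edges. We also show that the removal
lemma fails in the hypercube for every connected graph of positive Tur\'an
density. We do not determine the unrestricted Tur\'an densities.
\end{abstract}

\section{Introduction}

The hypercube $\Q_n$ has vertex set $\{0,1\}^n$, and its edges join vertices that
differ in a single coordinate, called the \emph{direction} of the edge. The
\emph{lower end} of an edge is the end with a zero in that coordinate. The
density of $G\subseteq\Q_n$ is $\rho(G)=e(G)/e(\Q_n)$. Throughout, $F$ is a
connected subgraph of some hypercube with at least one edge. We write
$\ex_\Q(n,F)$ for the largest size of an $F$-free subgraph of $\Q_n$. The ratio
$\ex_\Q(n,F)/e(\Q_n)$ does not increase with $n$, and its limit is denoted by
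$\pi_\Q(F)$.

Erd\H{o}s~\cite{Erdos} conjectured that $\pi_\Q(C_4)=1/2$, the density obtained
by taking every second layer of edges. Conder~\cite{Conder} proved that
$\pi_\Q(C_6)\ge1/3$. Upper bounds of Chung~\cite{Chung} for both cycles were
lowered with flag algebras by Balogh, Hu, Lidick\'y and Liu~\cite{BHLL} and by
Baber~\cite{Baber}. The best upper bounds in the literature are
$\pi_\Q(C_4)<0.59088405$, due to Zhou et al.~\cite{Zhou}, and Baber's
$\pi_\Q(C_6)\le0.36577$.

Both lower bounds come from a linear congruence in the coordinates. It is
natural to ask whether one can do better with other moduli, with polynomials of
higher degree, or with a different rule in each direction. We answer this
question for every $F$.

We say that $G\subseteq\Q_n$ has \emph{complexity at most $c$} if there is an
abelian group $A$ with $|A|\le c$ and, for every direction $i$, a set
$A_i\subseteq A$ and a polynomial
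\[
P_i(x)=\sum_{J\subseteq[n]\setminus\{i\},\ |J|\le c}\alpha_{i,J}\prod_{j\in J}x_j,
\qquad \alpha_{i,J}\in A,
\]
such that the edge with lower end $x$ and direction $i$ belongs to $G$ exactly
when $P_i(x)\in A_i$. No symmetry is assumed, and all coefficients may depend
on $n$.

The following graphs are a very special case. The \emph{type} of the edge with
lower end $x$ and direction $i$ is the pair
\[
(p,s)=\Bigl(\sum_{j<i}x_j,\ \sum_{j>i}x_j\Bigr).
\]
A set or a function on $\Z^2$ is \emph{$M$-periodic} if it is invariant under
$M\Z^2$. For a periodic set $S$, let $G_S(n)$ consist of the edges of $\Q_n$ with
type in $S$. This graph has bounded complexity, and $\rho(G_S(n))$ tends to the
density of $S$. We call $S$ \emph{$F$-free} if $G_S(n)$ is $F$-free for all $n$,
and we let $\lambda(F)$ be the supremum of the densities of $F$-free periodic
sets.

Our main theorem says that an $F$-free graph can exceed $\lambda(F)$ only by
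being far from all graphs of bounded complexity. Let $d(F)$ be the largest number
of directions used by a copy of $F$ in a hypercube, and put
$\dist(G,G_0)=|E(G)\triangle E(G_0)|/e(\Q_n)$.

\begin{theorem}\label{thm:main}
Fix $F$ and $c$. If $G\subseteq\Q_n$ is $F$-free and $G_0\subseteq\Q_n$ has
complexity at most $c$, then
\[
\rho(G)\le\lambda(F)+d(F)\,e(F)\,\dist(G,G_0)+o(1),
\]
where the $o(1)$ term tends to zero as $n\to\infty$, uniformly in $G$ and $G_0$.
\end{theorem}

The graph $G_0$ need not be $F$-free, and the coefficient of $\dist(G,G_0)$ does
not depend on $c$. Taking $G_0=G$ shows that $\lambda(F)$ is exactly the
supremum of the limiting densities of $F$-free graphs of bounded complexity.

Unlike $\pi_\Q$, the parameter $\lambda$ can be computed by hand in the classical
cases. We call $F$ \emph{Ramsey} if for every $r$ and all large $n$, every
$r$-coloring of $E(\Q_n)$ contains a monochromatic copy of $F$.

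\begin{theorem}\label{thm:values}
The following statements hold.
\begin{enumerate}
\item[(a)] $\lambda(C_4)=1/2$.
\item[(b)] $\lambda(C_6)=1/3$.
\item[(c)] $\lambda(\Q_d)=1-1/\lfloor(d+1)^2/4\rfloor$ for every $d\ge2$.
\item[(d)] $\lambda(F)=0$ if and only if $F$ is Ramsey.
\end{enumerate}
\end{theorem}

So Erd\H{o}s's conjecture holds for graphs of bounded complexity, and Conder's
graph is asymptotically optimal among them. More generally, since $d(C_6)=3$,
every $C_6$-free graph $G$ satisfies
\[
\rho(G)\le\tfrac13+18\,\dist(G,G_0)+o(1)
\]
for every $G_0$ of bounded complexity.

These results fall short of determining $\pi_\Q(C_4)$ or $\pi_\Q(C_6)$, and they
do not improve the numerical upper bounds quoted above. In general $\lambda$ and
$\pi_\Q$ differ. Ellis, Ivan and Leader~\cite{EIL} proved that $1-\pi_\Q(\Q_d)$
is exponentially small in $d$. Also, $C_{10}$ is Ramsey~\cite{ARSV}, but
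Grebennikov and Marciano~\cite{GM} proved that $\pi_\Q(C_{10})>0$; see also
Peji\'c~\cite{Pejic}. These constructions use linear independence in spaces of
growing dimension. Theorem~\ref{thm:main} shows that unbounded complexity is
necessary for them, and for any asymptotic improvement on $1/2$ or $1/3$.

One might try to pass from bounded complexity to arbitrary graphs by means of a
removal lemma. Our next result shows that no such lemma is available. A
\emph{$k$-face} is a $k$-dimensional subcube. Let $h_F(G)$ be the proportion of
$d(F)$-faces in which $G$ has a copy of $F$. We say that $F$ has the
\emph{removal property} if for every $\varepsilon>0$ there is $\delta>0$ such
that, for large $n$, every $G\subseteq\Q_n$ with $h_F(G)<\delta$ can be made
$F$-free by deleting at most $\varepsilon e(\Q_n)$ edges.

\begin{theorem}\label{thm:removal}
For every $F$ and $\delta>0$ there is $c$ such that, for all large $n$, some
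$G\subseteq\Q_n$ of complexity at most $c$ satisfies $h_F(G)<\delta$ and
$\rho(G)\ge\pi_\Q(F)-\delta$, while every $F$-free subgraph of $G$ has at most
$(\pi_\Q(F)+\delta)e(G)$ edges. The graph $F$ has the removal property if and
only if $\pi_\Q(F)=0$.
\end{theorem}

The method also applies to set families. A \emph{diamond} consists of four
distinct sets with $W\subset X,Y\subset Z$. Put $N=\binom n{\lfloor n/2\rfloor}$.
It was shown in~\cite{BHLL} that diamond-free families in three layers have size
at most $(2.15121+o(1))N$. Tompkins~\cite{Tompkins} recently disproved the
conjecture that all diamond-free families have size at most $(2+o(1))N$. We say
that $\F\subseteq\{0,1\}^n$ has complexity at most $c$ if membership of $x$ is
determined by its weight $|x|$ and the value $P(x)$, where $P$ is a polynomial of
degree at most $c$ over an abelian group of order at most $c$.

\begin{theorem}\label{thm:middle}
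For fixed $c$, a diamond-free family of complexity at most $c$ in the three
middle layers has at most $(2+o(1))N$ members.
\end{theorem}

Colorings by types come from Alon, Krech and Szab\'o~\cite{AKS}, Alon,
Radoi\v{c}i\'c, Sudakov and Vondr\'ak~\cite{ARSV}, and Offner~\cite{Offner}.
These papers use Ramsey's theorem to find one face on which a given coloring
depends only on the type. A single face carries no information about the density
of the whole graph, so we need a partition of almost all edges instead. We obtain
it by adapting an idea of Alon and Beigel~\cite{AB}, who used Ramsey's theorem to
make a polynomial of bounded degree symmetric on subcubes.

Section~\ref{sec:method} contains the lemmas, and Section~\ref{sec:example}
treats the $4$-cycle as a first example. Theorems~\ref{thm:main},
\ref{thm:values} and~\ref{thm:removal} are proved in Sections~\ref{sec:main},
\ref{sec:values} and~\ref{sec:removal}, and Theorem~\ref{thm:middle} in
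Section~\ref{sec:middle}.

\section{The reduction from the hypercube to the plane}\label{sec:method}

We identify a $k$-face with $\Q_k$ by listing its directions in increasing
order. The \emph{type of an edge in a face} is its type after this
identification, so the fixed coordinates are not counted. The \emph{base} of a
face is its vertex of smallest weight.

Consider a $d$-face with directions $i_1<\dots<i_d$. Suppose its base has weight
$\ell$ and has $a_t$ ones to the left of $i_t$. We call $(\ell;a_1,\dots,a_d)$
the \emph{parameters} of the face. For $y\in\{0,1\}^d$ write
$y_{<t}=\sum_{u<t}y_u$ and $y_{>t}=\sum_{u>t}y_u$. The edge of the face with
lower end $y$ and direction $t$ has, in the ambient cube, the type
\begin{equation}\label{eq:type}
(a_t+y_{<t},\ \ell-a_t+y_{>t}).
\end{equation}
For arbitrary integers $\ell,a_1,\dots,a_d$, let $H_S(\ell;a_1,\dots,a_d)$
consist of those edges of $\Q_d$ for which \eqref{eq:type} lies in $S$.

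\begin{lemma}\label{lem:faces}
Let $d=d(F)$. A periodic set $S$ is $F$-free if and only if all the graphs
$H_S(\ell;a_1,\dots,a_d)$ are $F$-free.
\end{lemma}

\begin{proof}
Appending a zero embeds $G_S(n)$ in $G_S(n+1)$, so we may assume $n\ge d$. As $F$
is connected, each of its copies lies in a $d$-face. By \eqref{eq:type}, the
restriction of $G_S(n)$ to that face is one of the graphs $H_S$.

Conversely, let $S$ be $M$-periodic and let $\ell,a_1,\dots,a_d$ be given. Take
$d+1$ blocks of ones whose lengths are congruent modulo $M$ to
$a_1,\ a_2-a_1,\dots,\ a_d-a_{d-1},\ \ell-a_d$. Put one free coordinate between
each two consecutive blocks. For the resulting dimension $n$, the restriction of
$G_S(n)$ to this face is $H_S(\ell;a_1,\dots,a_d)$.
\end{proof}

Given a face $\Phi$ and a set $I$ of $m$ of its directions, the edges of $\Phi$
with direction in $I$ form an \emph{$m$-cell}. Types of edges in a cell are
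always taken in $\Phi$. A graph is \emph{$M$-periodic on the cell} if there is an
$M$-periodic set $S_0$ such that an edge of the cell lies in the graph exactly
when its type lies in $S_0$.

\begin{lemma}\label{lem:partition}
Let $c,m\ge1$ and $\gamma>0$, and put $M=(c!)^2$. If $n$ is large enough and
$G_0\subseteq\Q_n$ has complexity at most $c$, then all but at most
$\gamma e(\Q_n)$ edges of $\Q_n$ can be partitioned into $m$-cells on which $G_0$
is $M$-periodic.
\end{lemma}

\begin{proof}
Let $A$, $A_i$ and $P_i$ define $G_0$. For $u\le c$, the polynomial
$u!\binom pu$ has integer coefficients. Hence $\binom{p+M}u-\binom pu$ is
divisible by $M/u!$, and therefore by $|A|$.

Call a face $\Phi$ \emph{$t$-regular} if for each of its directions $i$ we can
write, on the edges of $\Phi$ in that direction,
\[
P_i(x)=R_i(p,s)+P_i'(x).
\]
Here $(p,s)$ is the type in $\Phi$, the function $R_i:\Z^2\to A$ is $M$-periodic,
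and $P'_i$ is a multilinear polynomial of degree at most $t$ in the other free
coordinates of $\Phi$. The whole cube is $c$-regular, with $R_i=0$.

Suppose that $\Phi$ is $t$-regular with $t\ge1$. Give each set
$\{j_0<\dots<j_t\}$ of its directions the color
$(\alpha_0,\dots,\alpha_t)\in A^{t+1}$, where $\alpha_u$ is the coefficient of
$\prod_{v\ne u}x_{j_v}$ in $P'_{j_u}$. Let $B$ be a set of directions all of
whose $(t+1)$-subsets have the color $(\alpha_0,\dots,\alpha_t)$. We claim that
\emph{every} face $\Psi\subseteq\Phi$ with direction set $B$ is $(t-1)$-regular.

Fix $i\in B$. On the edges of $\Psi$ in direction $i$, the types in $\Phi$ and in
$\Psi$ differ by a constant vector. So $R_i$ becomes an $M$-periodic function of
the type in $\Psi$. Since $P'_i$ has degree at most $t$, fixing the coordinates
outside $B$ does not change the coefficients of the monomials of degree $t$
within $B$. Such a monomial has coefficient $\alpha_u$ if exactly $u$ of its
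variables precede $i$. On an edge of type $(p,s)$ in $\Psi$, these monomials
therefore contribute
\[
\sum_{u=0}^t\binom pu\binom s{t-u}\alpha_u .
\]
This function is $M$-periodic and can be added to $R_i$. What remains has degree
at most $t-1$, which proves the claim.

By Ramsey's theorem, for any $k$ we can remove disjoint monochromatic $k$-sets of
directions until the number of remaining directions is bounded in terms of $k$
and $c$. For each removed set $B$, the faces of $\Phi$ with direction set $B$
partition the edges of $\Phi$ with direction in $B$. Thus, if $\dim\Phi$ is large
in terms of $k$, $c$ and $\gamma$, all but a $\gamma/(c+1)$ proportion of the
edges of $\Phi$ are partitioned into $(t-1)$-regular $k$-faces.

In a $0$-regular face, each $P_i$ is itself an $M$-periodic function of the type.
So the edges of $G_0$ in direction $i$ are described by one of the $2^{M^2}$
possible $M$-periodic sets. All but at most $m2^{M^2}$ directions can be split
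into $m$-sets whose members are described by the same periodic set. Each such
$m$-set gives a cell of the required kind.

Choose $k_0\ge(c+1)m2^{M^2}/\gamma$. Then choose $k_1,\dots,k_c$ in turn, so that
the Ramsey step with $k=k_{t-1}$ applies to $t$-regular faces of dimension at
least $k_t$. For $n\ge k_c$, apply the $c$ Ramsey steps and then the last step.
Each of them discards at most $\gamma e(\Q_n)/(c+1)$ edges.
\end{proof}

The next lemma compares an arbitrary $F$-free graph with a periodic one inside a
cell. It is important that the constant $K$ does not depend on the period.

\begin{lemma}\label{lem:cell}
Put $K=d(F)e(F)$. For every $M$ and $\gamma>0$ there is $m$ with the following
property. If $G$ is $F$-free and $G_0$ is $M$-periodic on an $m$-cell $C$, then
\[
|E(G)\cap C|\le(\lambda(F)+\gamma)|C|+K\,|(E(G)\triangle E(G_0))\cap C| .
\]
\end{lemma}

\begin{proof}
Put $d=d(F)$ and let $m$ be a large multiple of $d$. In this proof all
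congruences are modulo $M$, and $o(1)$ refers to $m\to\infty$ with $F$ and $M$
fixed. Identify the face of $C$ with $\Q_b$, where $b\ge m$; our estimates will
be uniform in $b$. Split the directions of $C$ into sets $I_1<\dots<I_d$ of size
$m/d$, and put $\mu=m/(2dM)$.

For a vertex $x$, an index $t$, a bit $\beta$ and a residue $a$, let
\[
\nu(x;t,\beta,a)=|\{j\in I_t:\ x_j=\beta,\ x_{<j}\equiv a\}| .
\]
Choose $x$ uniformly at random. A sum of $r$ fair bits tends to the uniform
distribution modulo $M$ as $r\to\infty$. All but $o(m^2)$ pairs $j<j'$ in $I_t$
have at least $\sqrt m$ coordinates before $j$ and at least $\sqrt m$ coordinates
between $j$ and $j'$. For such a pair, each index is counted by $\nu$ with
probability $1/(2M)+o(1)$, and both are counted with probability
$1/(2M)^2+o(1)$. So $\nu$ has mean $(1+o(1))\mu$ and variance $o(m^2)$. By
Chebyshev's inequality, all but $o(2^b)$ vertices satisfy
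\begin{equation}\label{eq:typical}
\nu(x;t,\beta,a)=(1+o(1))\mu\qquad\text{for all }t,\beta,a.
\end{equation}
We call these vertices \emph{typical}.

There are $(1+o(1))2^b/M$ vertices of each weight modulo $M$. Hence for each
$\sigma\in\Z_M^2$, the set $C_\sigma$ of edges of $C$ with type congruent to
$\sigma$ satisfies
\begin{equation}\label{eq:class}
|C_\sigma|=(1+o(1))\,d\mu\,2^b/M=(1+o(1))\,|C|/M^2 .
\end{equation}
Let $g(\sigma)$ be the proportion of $C_\sigma$ that lies in $G$. Put
$\eta=1/(K+1)$, and let $S$ be the periodic set formed by the classes $\sigma$
with $g(\sigma)\ge1-\eta$.

We claim that $S$ is $F$-free. Otherwise, by Lemma~\ref{lem:faces}, some
$H_S(\ell;a_1,\dots,a_d)$ contains a copy $F'$ of $F$. Call a $d$-face of $\Q_b$
\emph{good} if it has one direction $j_t$ in each $I_t$ and its parameters are
congruent to $(\ell;a_1,\dots,a_d)$. Choosing first the base and then the
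directions, we see from \eqref{eq:typical} that there are
\begin{equation}\label{eq:good}
(1+o(1))\,\mu^d\,2^b/M
\end{equation}
good faces.

Fix an edge of $F'$, with lower end $y$ and direction $t$. By \eqref{eq:type},
the corresponding edge of a good face lies in one fixed class $C_\sigma$ with
$g(\sigma)\ge1-\eta$. Suppose this edge is given, and let $x$ be its lower end.
The face is then determined by the directions $j_u\in I_u$ for $u\ne t$, and
they must satisfy
\[
x_{j_u}=y_u\qquad\text{and}\qquad x_{<j_u}\equiv a_u+y_{<u}.
\]
If $x$ is typical, there are at most $(1+o(1))\mu^{d-1}$ choices. Atypical
vertices $x$ account for $o(2^bm^d)$ faces in total. So the number of good faces
in which the corresponding edge is missing from $G$ is at most
\[
(1+o(1))\,\eta\,|C_\sigma|\,\mu^{d-1}+o(2^bm^d).
\]
By \eqref{eq:class} and \eqref{eq:good}, this is at most a $d\eta+o(1)$
proportion of the good faces. Since $e(F)\,d\eta=K/(K+1)<1$, in some good face
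no edge of $F'$ is missing. This gives a copy of $F$ in $G$, a contradiction.

Thus $S$ has density at most $\lambda(F)$, and by \eqref{eq:class} its classes
contain at most $(\lambda(F)+o(1))|C|$ edges. For every other class we have
$g(\sigma)<K\eta<K(1-g(\sigma))$, and hence
\[
g(\sigma)\le K\min\{g(\sigma),1-g(\sigma)\}.
\]
The graph $G_0$ contains either all of $C_\sigma$ or none of it, so it differs
from $G$ in at least $\min\{g(\sigma),1-g(\sigma)\}|C_\sigma|$ of these edges.
Summing over the classes proves the lemma.
\end{proof}

\section{\texorpdfstring{Example for $C_4$}{Example for C4}}\label{sec:example}

We now prove Theorem~\ref{thm:values}(a). For an $M$-periodic set $S$, let
\[
L_\ell=\{p\in\Z_M:\ (p,\ell-p)\in S\}.
\]
The density of $S$ is the average of $|L_\ell|/M$ over $\ell\in\Z_M$.

By \eqref{eq:type}, the graph $H_S(\ell;a_1,a_2)$ contains both edges in
direction $1$ exactly when $a_1\in L_\ell\cap L_{\ell+1}$. It contains both edges
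in direction $2$ exactly when $a_2\in L_\ell\cap(L_{\ell+1}-1)$. By
Lemma~\ref{lem:faces}, we are free to choose $a_1$ and $a_2$ independently. So if
$S$ is $C_4$-free, then for each $\ell$ one of these two intersections is empty.
In either case $|L_\ell|+|L_{\ell+1}|\le M$, and $S$ has density at most $1/2$.
For $S=\{(p,s):p+s\text{ is even}\}$ both intersections are always empty. Hence
$\lambda(C_4)=1/2$.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1}}
\label{sec:main}

Let $\gamma>0$ and $M=(c!)^2$, and take $m$ from Lemma~\ref{lem:cell}. For large
$n$, Lemma~\ref{lem:partition} partitions all but $\gamma e(\Q_n)$ edges into
$m$-cells on which $G_0$ is $M$-periodic. We apply Lemma~\ref{lem:cell} to each
cell and add the uncovered edges. This gives
\[
e(G)\le(\lambda(F)+2\gamma)\,e(\Q_n)+d(F)e(F)\,|E(G)\triangle E(G_0)| .
\]
The lower bound on $n$ depends only on $F$, $c$ and $\gamma$, so the theorem
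follows. \qed

\section{\texorpdfstring{Proof of Theorem~\ref{thm:values}}{Proof of Theorem 2}}
\label{sec:values}

Part (a) was proved in Section~\ref{sec:example}.

\medskip\noindent
(b) Let $S$ be periodic and $C_6$-free. In each row of Table~\ref{tab:hex}, the
type \eqref{eq:type} of every edge of the listed cycle is one of the two listed
points. By Lemma~\ref{lem:faces}, the set $S$ cannot contain both points.
Therefore $S$ has at most one point in each triangle
$\{(p,s),(p+1,s),(p,s+1)\}$. Every point of $\Z^2$ lies in three such triangles,
so $S$ has density at most $1/3$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
points & $(\ell;a_1,a_2,a_3)$ & $6$-cycle in $\Q_3$\\ \hline
$(p,s),\ (p,s+1)$ & $(p+s;\ p,\ p,\ p-1)$ & $000,100,101,001,011,010$\\ \hline
$(p,s),\ (p+1,s)$ & $(p+s;\ p+1,\ p,\ p)$ & $000,010,110,100,101,001$\\ \hline
$(p+1,s),\ (p,s+1)$ & $(p+s;\ p,\ p,\ p)$ & $100,110,010,011,001,101$\\ \hline
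\end{tabular}
\end{center}
\caption{Pairs of points that force a $6$-cycle.}\label{tab:hex}
\end{table}

The lower bound is Conder's construction, $S=\{(p,s):p\equiv s\pmod3\}$. We
include the check. A $6$-cycle in a $3$-face either bounds two adjacent squares
or avoids two antipodal vertices. In the first case it contains two opposite
edges of a square. Their values of $p-s$ differ by $\pm1$, so they are not both
in $G_S(n)$.

In the second case, let $y$ be an avoided vertex and put $\epsilon_u=1-2y_u$. The
two edges of the cycle in direction $t$ are obtained from the edge at $y$ in that
direction by flipping one of the other two coordinates. For $t=1,2,3$, their
values of $p-s$ differ, up to sign, by
\[
\epsilon_2-\epsilon_3,\qquad\epsilon_1+\epsilon_3,\qquad\epsilon_1-\epsilon_2 .
\]
These three numbers lie in $\{0,\pm2\}$ and cannot all vanish. So again some edge
of the cycle is missing.

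\medskip\noindent
(c) This is a density version of the results of~\cite{AKS,Offner} on
polychromatic colorings. Every copy of $\Q_d$ in a hypercube is a face. Let $S$
be $M$-periodic, and let $\tau_\ell=1-|L_\ell|/M$. The types \eqref{eq:type} in
direction $t$ form the box
\[
B_t(\ell,a_t)=\{(a_t+u,\ \ell-a_t+v):\ 0\le u\le t-1,\ 0\le v\le d-t\}.
\]
By Lemma~\ref{lem:faces}, the set $S$ is $\Q_d$-free exactly when for each $\ell$
there is a $t$ such that none of the boxes $B_t(\ell,a)$ lies inside $S$.

For $0\le h\le d-1$, the box $B_t(\ell,a)$ has $w_t(h)=\min\{h+1,t,d+1-t,d-h\}$
points on the line $p+s=\ell+h$. Put $r=\lceil d/2\rceil$. Then $w_t(h)\le w_r(h)$
for all $t$ and $h$, and
\[
\sum_hw_r(h)=r(d+1-r)=\lfloor(d+1)^2/4\rfloor .
\]
If $S$ is $\Q_d$-free, then averaging over $a\in\Z_M$ gives
$\sum_hw_r(h)\tau_{\ell+h}\ge1$ for every $\ell$. Averaging over $\ell$ shows
that the complement of $S$ has density at least $1/(r(d+1-r))$. Equality is
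attained when the complement is $r\Z\times(d+1-r)\Z$, which meets every box
$B_r(\ell,a)$.

\medskip\noindent
(d) Suppose that $\lambda(F)>0$. Then some residue class modulo some $M\Z^2$ is
$F$-free. By Lemma~\ref{lem:faces}, so are all its translates. Coloring the edges
by their types modulo $M$ shows that $F$ is not Ramsey.

For the converse we use the following theorem of Alon, Radoi\v{c}i\'c, Sudakov
and Vondr\'ak~\cite{ARSV}. A graph is Ramsey if and only if it has an embedding
between two consecutive levels of a hypercube in which any two edges with the
same direction have the same value of $p$.

Suppose that $\lambda(F)=0$, and take $M>d(F)$ and $S=M\Z^2$. Then some $G_S(n)$
contains a copy of $F$. The values of $p+s$ on its edges are congruent modulo $M$
and differ by less than $d(F)$, so they are equal. For the same reason, its edges
with a common direction have equal values of $p$. Hence $F$ is Ramsey. \qed

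\section{\texorpdfstring{Proof of Theorem~\ref{thm:removal}}{Proof of Theorem 3}}
\label{sec:removal}

Put $d=d(F)$. Choose $k\ge d$ with $\binom d2/k<\delta$, and let $G_k$ be a
largest $F$-free subgraph of $\Q_k$. We use the standard blow-up of $G_k$. Split
$[n]$ into blocks $J_1,\dots,J_k$ of sizes as equal as possible, and define
$\varphi:\{0,1\}^n\to\{0,1\}^k$ by
\[
\varphi(x)_t=\sum_{j\in J_t}x_j\pmod2 .
\]
The map $\varphi$ sends edges with direction in $J_t$ to edges with direction
$t$. Let $G$ consist of the edges whose images lie in $G_k$. Then $G$ has
complexity at most $2^k$, and $\rho(G)\to\rho(G_k)\ge\pi_\Q(F)$.

A $d$-face whose directions lie in distinct blocks is mapped isomorphically onto
a face of $\Q_k$, so $G$ has no copy of $F$ there. Thus
$h_F(G)\le\binom d2/k+o(1)<\delta$ for large $n$.

On the other hand, all edges of a face with direction set $J_t$ have the same
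image. So $G$ is an edge-disjoint union of complete faces of dimension at least
$\lfloor n/k\rfloor$. An $F$-free subgraph keeps at most a $\pi_\Q(F)+o(1)$
proportion of the edges of each of them. This proves the first statement.

We have $\pi_\Q(F)<1$, since $\Q_d$ contains $F$. If $\pi_\Q(F)>0$, then $h_F(G)$
can be made arbitrarily small, while at least
\[
\bigl(\pi_\Q(F)(1-\pi_\Q(F))-o(1)\bigr)\,e(\Q_n)
\]
edges must be deleted to make $G$ $F$-free. So the removal property fails.

Finally, let $\pi_\Q(F)=0$ and $\varepsilon>0$. Choose $b\ge d$ with
$\ex_\Q(b,F)\le\varepsilon e(\Q_b)/2$. Suppose that $G\subseteq\Q_n$ has density
greater than $\varepsilon$. Then $G$ has density greater than $\varepsilon/2$ on
at least an $\varepsilon/2$ proportion of the $b$-faces. Each of these contains a
$d$-face with a copy of $F$, so
\[
h_F(G)\ge\frac{\varepsilon}{2\binom bd2^{b-d}} .
\]
If $h_F(G)$ is below this bound, then $G$ has at most $\varepsilon e(\Q_n)$
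edges, and we delete them all. \qed

\section{Middle layers}\label{sec:middle}

We now prove Theorem~\ref{thm:middle}. Let $P$ be the polynomial defining $\F$,
let $m$ be large, and let $n$ be large in terms of $m$ and $c$. We first
partition $\{0,1\}^n$ into $m$-faces on which $P$ depends only on the weight,
following Alon and Beigel~\cite{AB}.

Suppose that on some face, $P$ is a function of the weight plus a polynomial of
degree at most $t$, where $t\ge1$. By Ramsey's theorem there is a large set $B$
of directions within which all monomials of degree $t$ have the same coefficient
$\alpha$. Split the face by fixing the coordinates outside $B$ in all possible
ways. On each part, these monomials sum to $\binom wt\alpha$, where $w$ is the
weight within $B$. So the degree drops to $t-1$. After $c$ steps with suitably
chosen dimensions we have the required partition.

In each face of the partition, $\F$ is a union of levels. If the face meets all
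three middle layers, then these three levels contain a diamond, so $\F$ omits one
of them entirely.

Choose $x$ uniformly among the vertices of weight $\lfloor n/2\rfloor$, and let
$j$ be its weight within its face. The face of $x$ is found by revealing $n-m$
coordinates, and the choice of each of them depends only on values revealed
earlier. Hence $j$ is distributed as the weight of $x$ on a fixed set of $m$
coordinates. Its mean is $m/2+O(1)$ and its variance is at most $m/4$. So
$|j-m/2|\le m^{2/3}$ with probability $1-O(m^{-1/3})$. In that case
\[
\binom m{j\pm1}\ge\bigl(1-O(m^{-1/3})\bigr)\binom mj .
\]
Summing over these faces, we see that $\F$ omits at least $(1-O(m^{-1/3}))N$ sets
from the three middle layers. These layers contain at most $3N$ sets, so
$|\F|\le(2+O(m^{-1/3}))N$. As $m$ is arbitrary, the theorem follows. \qed

\section{Conclusion}

For graphs of bounded complexity, Tur\'an problems in the hypercube reduce to
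periodic packing problems in $\Z^2$. The $6$-cycle leads to independent sets in
the triangular lattice, which accounts for the value $1/3$.

We do not know whether $\pi_\Q(C_6)=1/3$. By Theorem~\ref{thm:main}, it would be
enough to show that extremal $C_6$-free graphs can be approximated arbitrarily
well, in edit distance, by graphs of bounded complexity. Approximating their
statistics on small faces is not enough. The blow-ups of
Section~\ref{sec:removal} already do that, and they are far from being
$C_6$-free.

The examples of $C_{10}$ and of large subcubes show that $\lambda(F)=\pi_\Q(F)$
cannot be expected in general. It would be interesting to characterize the graphs
for which this equality holds.

\end{document}
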